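# The exact limit of global testing in mixed-membership block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarata and Ke showed that a mixed-membership stochastic block model (MMSBM) can be distinguished from an Erdős–Rényi graph when a signal strength $\beta_n$ tends to infinity, and cannot when $\beta_n\to0$. We treat the remaining regime $\beta_n=O(1)$, for every MMSBM with diverging degree and for bounded kernels of infinite rank. We find the sharp detection threshold and the exact optimal power below it. We also classify all limits of the likelihood ratio, including those at the threshold: each is a mean-one log-normal variable multiplied by a constant $p\in[0,1]$, and every $p$ occurs. A parameter-free test attains the threshold. The conjecture that weighted sums of signed cycles and paths give full power holds at and above the Kesten–Stigum threshold, but fails in general.

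## 1. Introduction

In an MMSBM, vertices receive i.i.d. membership vectors $\pi_i$ in the simplex of $\mathbb R^K$. Edges then appear independently with probabilities $\pi_i^\top B\pi_j$. Put $\bar\pi=E\pi_i$, $\alpha=\bar\pi^\top B\bar\pi$ and $B_0=B-\alpha\mathbf 1\mathbf 1^\top$. The problem is to test this model against $G(n,\alpha)$.

**Best previous results.**

- Cammarata and Ke [CK] proved that testing is impossible if $\beta_n\to0$, where
$$\beta_n=\max\{n^{3/2}\alpha^{-1}|B_0\bar\pi|^2,\ n^2\alpha^{-2}\|B_0\|^4\}.$$
Under balance conditions, their power enhancement (PE) test is consistent if $\beta_n\to\infty$. Their Remark 3 leaves constant $\beta_n$ open. It conjectures that a full-power test can be built from a weighted combination of signed cycles and paths of length at most $\log n$.
- For the symmetric two-block model with diverging degree, Banerjee [B] and Banerjee and Ma [BM] found the threshold, the limiting likelihood ratio and optimal tests. The tests of [BM] are also consistent for symmetric $K$-block models above the Kesten–Stigum threshold.
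- For bounded degree and finitely many vertex types, Mossel, Sly and Sohn [MSS] proved contiguity and found the optimal power below the implicitly defined weak recovery threshold. They prove detection above it for symmetric models, and under an extra condition in general. The critical point is excluded.
- El Alaoui, Krzakala and Jordan [EKJ] obtained the log-normal limit strictly below the threshold of the rank-one Gaussian spiked Wigner model.
- The order-$n$ term of the relative entropy is known for several block models [DAM, LM, RMV] and for all finite-rank Gaussian models [CMX]. Relative entropy $o(n)$, however, does not by itself give contiguity or determine the power.

**What is new.** We give the sharp testing threshold and optimal power with no assumption of symmetry, pure membership, equal expected degrees, definiteness or finite rank. We classify the limits at the threshold itself; to our knowledge this is new at first-order thresholds even for symmetric block models. We also answer the conjecture of [CK], read as a statement about linear combinations. Bounded degree is not treated.

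## 2. Model and results

Let $\alpha=\alpha_n\in(0,1)$ and $s=\sqrt{\alpha(1-\alpha)}$. Assume $d:=ns^2\to\infty$, arbitrarily slowly. Let $Q=G(n,\alpha)$.

Under $P$, the labels $x_1,\dots,x_n$ are independent and uniform on $[0,1]$. Given $x$, the edge indicators $A_e$ are independent with means $\alpha+s\theta_e(x)$, where
$$\theta_{ij}(x)=n^{-1/2}W_n(x_i,x_j)+n^{-3/4}\big(g_n(x_i)+g_n(x_j)\big).\tag{1}$$
Only $A$ is observed. The symmetric kernels $W_n$ and the functions $g_n$ are uniformly bounded. They are centered, meaning $\int W_n(\cdot,y)\,dy=0$ and $\int g_n=0$, and they converge in $L^2$ to $W$ and $g$. Let $L(A)=P(A)/Q(A)$.

**This covers the regime left open in [CK].** Take any MMSBM sequence with fixed $K$, $\limsup\alpha<1$, $n\alpha\to\infty$ and $\beta_n=O(1)$. With $y_i=\pi_i-\bar\pi$,
$$\pi_i^\top B\pi_j-\alpha=y_i^\top B_0y_j+(B_0\bar\pi)^\top(y_i+y_j).$$
Both $\sqrt n B_0/s$ and $n^{3/4}B_0\bar\pi/s$ are bounded. So every subsequence has a further subsequence along which they and the law of $\pi_i$ converge. Skorokhod's representation then gives (1).

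### Three invariants

Let $T$ be the integral operator with kernel $W$. Put
$$\rho=\|T\|_{\rm op},\qquad \sigma^2=\sum_{m\ge3}\frac{(\operatorname{tr}T^m)^2}{2m}+\frac12\sum_{m\ge0}\langle g,T^mg\rangle^2 .$$
The Kesten–Stigum threshold is $\rho=1$, and $\sigma<\infty$ when $\rho<1$.

For a bounded random vector $u$, let $\mathcal D(u)=\mathrm{KL}(u+G\,\|\,G)$, where $G$ is an independent standard Gaussian vector. Let $f:[0,1]\to\mathbb R^k$ be bounded and centered, with $k$ arbitrary. Let $Y=f(X)+G$ with $X$ uniform, and let $(X',Y')$ be an independent copy of $(X,Y)$. Define
$$V_W(f)=E\big[E(W(X,X')\mid Y,Y')^2\big],\qquad J(f)=\tfrac12E|E(f(X)\mid Y)|^2-\mathcal D(f(X)),$$
$$\Lambda=\sup_{f\ne0}\frac{V_W(f)}{4J(f)} .$$
We show below that $J(f)>0$ and $\rho^2\le\Lambda\le\|W\|_\infty^2$. Replacing $W$ by $tW$ multiplies $\Lambda$ by $t^2$.

### Signed counts

For a graph $H$ without isolated vertices and an array $u=(u_e)$, set
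$$X_H(u)=n^{-v(H)/2}\sum_{\phi:V(H)\hookrightarrow[n]}\ \prod_{e\in H}u_{\phi(e)},\qquad Z_H(u)=\frac{X_H(u)}{\sqrt{\operatorname{aut}H}},\qquad X_\emptyset=1.$$
Let $\hat\alpha$ be the observed edge density. Write $\hat Z_H$ for $Z_H$ evaluated at $(A_e-\hat\alpha)/\sqrt{\hat\alpha(1-\hat\alpha)}$, with $\hat Z_H=0$ if $\hat\alpha\in\{0,1\}$.

Set $t_H=\operatorname{tr}T^m$ for the cycle $C_m$, and $t_H=\langle g,T^{m-2}g\rangle$ for the path with $m\ge2$ edges. Set $t_H=0$ for all other connected graphs, and extend multiplicatively over components.

Let $\mathcal H_M$ consist of the cycles and paths with between $2$ and $M$ edges. Put
$$\mu_H=\frac{t_H}{\sqrt{\operatorname{aut}H}},\qquad U_M=\sum_{H\in\mathcal H_M}\mu_H\hat Z_H,\qquad \sigma_M^2=\sum_{H\in\mathcal H_M}\mu_H^2\ \uparrow\ \sigma^2 .$$
Let $\Phi$ be the standard normal distribution function and $z_\varepsilon=\Phi^{-1}(1-\varepsilon)$.

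**Theorem 1 (all limits of the testing problem).**

**(a)** If $\rho\ge1$ or $\Lambda>1$, then $\mathrm{TV}(P,Q)\to1$.

**(b)** Let $\rho<1$ and $p_n=P(L\le n)$. For every $\eta>0$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}\ Q\Big(\big|L-p_ne^{U_M-\sigma_M^2/2}\big|>\eta\Big)=0.\tag{2}$$
The smallest type II error of a test of level $\varepsilon\in(0,1)$ is $p_n\Phi(z_\varepsilon-\sigma)+o(1)$.

**(c)** If $\Lambda<1$, then $p_n\to1$. The laws $P$ and $Q$ are mutually contiguous. The variable $\log L$ converges in law to $\mathcal N(-\sigma^2/2,\sigma^2)$ under $Q$ and to $\mathcal N(\sigma^2/2,\sigma^2)$ under $P$.

**(d)** If $\rho<1=\Lambda$, then for every $p\in[0,1]$ there are $t_n\to1$ such that the model with $W_n=t_nW$ and $g_n=g$ has $p_n\to p$.

By (d), this is everything that the limit $(W,g)$ determines about the optimal errors.

**Theorem 2 (tests).**

**(a)** For fixed $M$, the variables $\hat Z_H$, $H\in\mathcal H_M$, converge jointly to independent normals of variance one. Their means are $0$ under $Q$ and $\mu_H$ under $P$. Hence, if $\Lambda<1$ and $\sigma>0$, the polynomial-time tests $U_M>z_\varepsilon\sigma_M$ approach the optimal power as $M$ grows.

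**(b)** Let $v_M=\sum_{m=2}^M1/(4m)$. Reject when $\sum_{m=2}^M(4m)^{-1/2}\hat Z_{C_{2m}}>v_M/2$. If $\rho\ge1$, both limiting errors are at most $\Phi(-\sqrt{v_M}/2)$, which tends to $0$ as $M\to\infty$.

**(c)** Let $\bar P_k$ be the law of the block model with $k$ equiprobable labels and i.i.d. uniform connection probabilities. Let $\bar P=\sum_{k\ge1}2^{-k}\bar P_k$ and $Q_a=G(n,a)$. Reject when $\bar P(A)\ge n\max_aQ_a(A)$. This test has size at most $1/n$ under every $Q_a$, and its power tends to $1$ whenever $\Lambda>1$.

Tests (b) and (c) use no model parameters, and together they cover the region of Theorem 1(a). We do not claim that (c) is efficient. By part (a), the PE statistic is tight under (1), so the PE test never has full power in this regime.

**Theorem 3 (limits of cycles and paths).** Let $\rho<1$.

**(a)** Every polynomial $f(A)$ of degree $o(n)$ satisfies $(E_Pf-E_Qf)^2\le(e^{\sigma^2}-1+o(1))\operatorname{Var}_Qf$.

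**(b)** Consider any nonzero linear combination, with deterministic weights, of the signed cycle and path counts $X_H(A-\hat\alpha)$, $H\in\mathcal H_D$, where $D=d^{o(1)}$. If a one- or two-sided threshold test based on it has size tending to $0$, then its power tends to $0$.

**Proposition 4.** Always $\rho^2\le\Lambda\le\|W\|_\infty^2$. Suppose now that $W(x,x')=\lambda\,y(x)\cdot y(x')$, where $\lambda\neq0$ and $y(X)\in\mathbb R^r$ is bounded and centered with identity covariance.

**(a)** If $r=1$, as for two communities, then $\Lambda=\lambda^2\sup_{h>0}4\mathcal D(\sqrt h\,y)/h^2$.

**(b)** If $E(y(X)\cdot y(X'))^3>2r$, then $\Lambda>\rho^2$.

**(c)** For Dirichlet$(a/K,\dots,a/K)$ memberships and $B$ with constant diagonal and constant off-diagonal entries, the condition in (b) is $K>4+a^2/(2a+2)$.

For example, take $K=5$, $a=1$ and $d\ge n^c$ with $c>0$, and scale $W$ so that $\rho<1<\Lambda$. A full-power test exists by Theorem 2(c). By Theorem 3(b), no weighted sum of cycles and paths of length at most $\log n$ provides one.

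### Notation for the proofs

Throughout, $n$ is large, and constants do not depend on $n$. Put
$$\xi_e=(A_e-\alpha)/s,\qquad \zeta_e=\xi_e-\theta_e,\qquad L_x=\prod_e(1+\theta_e(x)\xi_e),$$
so that $L=\int L_x\,dx$. Uniformly,
$$|\theta_e|\le Cn^{-1/2},\quad|\xi_e|,|\zeta_e|\le1/s,\quad|\theta_e\xi_e|\le Cd^{-1/2},\quad c_e:=E_P(\zeta_e^2\mid x)=1+O(d^{-1/2}).$$
For functions of $A$, norms and inner products are those of $L^2(Q)$. The products of distinct $\xi_e$ form an orthonormal basis. We write $f^{\le k}$ for the projection of $f$ on degree at most $k$.

## 3. The overlap

For two label vectors let $a_e=\theta_e(x)\theta_e(x')$ and $S=S(x,x')=\sum_ea_e$. Then
$$E_Q[L_xL_{x'}]=\prod_e(1+a_e)\le e^S,\qquad|S|\le Cn,\qquad\sum_ea_e^2\le C.\tag{3}$$

**Lemma 5.** If $\rho<1$, there are $\gamma\in(1,2]$ and $c_0>0$ such that, for independent $x,x'$,
$$\Pr(|S|>t)\le Ce^{-\gamma t}\qquad(0\le t\le c_0n).$$

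*Proof.* Put $z_i=(x_i,x_i')$. Call a symmetric kernel canonical if it integrates to zero in each variable. Multiplying out (1) gives
$$S=\frac1n\sum_{i<j}k_n(z_i,z_j)+\frac{n-1}{n^{3/2}}\sum_ig_n(x_i)g_n(x_i'),$$
where $k_n=W_n\otimes W_n+O(n^{-1/4})$ is canonical and uniformly bounded.

We use the Arcones–Giné inequality [AG, Proposition 2.3(c)]. For canonical $k$ and universal constants $c,C$,
$$\Pr\Big(\Big|\frac1n\sum_{i<j}k(z_i,z_j)\Big|>t\Big)\le C\exp\Big(-\frac{ct}{\|k\|_2+(\|k\|_\infty^2t/n)^{1/3}}\Big).$$

Choose $\rho_1\in(\rho,1)$ and a small $\eta>0$ with $(1-\eta)(1-2\eta)>\rho_1^2$. The operator $T\otimes T$ has norm $\rho^2$. Its eigenfunctions $\omega_l$ with nonzero eigenvalues $\kappa_l$ are bounded and centered. Take them orthonormal and write
$$k_n=\sum_{l\le r}\kappa_l\,\omega_l\otimes\omega_l+k_n',$$
with $r$ fixed so that $\|k_n'\|_2\le c\eta/4$ for large $n$.

For small $c_0$ and $t\le c_0n$, the $k_n'$ part of $S$ exceeds $\eta t$ in absolute value with probability at most $Ce^{-2t}$. Hoeffding's inequality gives the same bound for the linear part.

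The finite-rank part is at most $\rho_1^2|u|^2/2+C$ in absolute value, where $u_l=n^{-1/2}\sum_i\omega_l(z_i)$. Bernstein's inequality on a fine finite net of the unit sphere of $\mathbb R^r$ gives $\Pr(|u|^2/2>\tau)\le Ce^{-(1-\eta)\tau}$ whenever $\tau/n$ is small enough. Take $\tau=((1-2\eta)t-C)/\rho_1^2$, decrease $c_0$ if needed, and add the three bounds. ∎

## 4. Signed subgraph counts

For $F\subseteq E(H)$, let $X_{H,F}$ be the sum defining $X_H$, with $\theta$ on the edges of $F$ and $\zeta$ on the others. Thus $X_H(\xi)=\sum_FX_{H,F}$. We identify an edge set with the graph it spans.

**Lemma 6.** Fix $H$. In $L^2(P)$, the variable $X_H(\zeta)$ is bounded, and
$$X_{H,F}=\begin{cases}t_FX_{H\setminus F}(\zeta)+o(1)&\text{if $F$ is a union of components of $H$},\\ o(1)&\text{otherwise.}\end{cases}$$

*Proof.* For a fixed loopless multigraph $\Gamma$ without isolated vertices,
$$\Big|E\prod_{e\in\Gamma}\theta_e\Big|\le C\prod_{v\in V(\Gamma)}n^{-\max(\deg v,\,2)/4}.\tag{4}$$
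Indeed, an isolated edge makes the expectation zero. Otherwise, integrating out a leaf replaces its edge by $n^{-3/4}g_n$, and every other edge is $O(n^{-1/2})$.

It follows that $n^{v(F)/2}E\prod_{e\in F}\theta_e\to t_F$. A vertex of degree at least three gives limit zero by (4). For cycles, and for paths after integrating out both ends, the limit follows from bounded $L^2$ convergence.

Let $i$ be the number of vertices of $H$ outside $H\setminus F$. Let $j$ be the number common to $F$ and $H\setminus F$. For an embedding $\phi_0$ of $H\setminus F$, put
$$R(\phi_0)=n^{-i/2}\sum_{\phi\supset\phi_0}\prod_{e\in F}\theta_{\phi(e)}.$$
Given $x$, products of $\zeta$ over distinct edge sets are orthogonal and have bounded second moments. Each edge set comes from boundedly many $\phi_0$. So $X_H(\zeta)$ is bounded in $L^2(P)$, and for every constant $t$,
$$E_P\big(X_{H,F}-tX_{H\setminus F}(\zeta)\big)^2\le C\,E(R(\phi_0)-t)^2.$$

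In $ER^2$ there are $O(n^{2i-r})$ pairs of extensions sharing $r$ new vertices. Each pair spans $2i-r+j$ vertices. By (4), these pairs contribute $O(n^{-(r+j)/2})$ in total.

If $j\ge1$, then $ER^2\to0$. The case $j=0$ is exactly the case where $F$ is a union of components. Then only disjoint pairs matter, and $R\to t_F$ in $L^2$. ∎

The $X_H(\xi)$ form an orthogonal basis of the functions invariant under vertex permutations, and $\|X_H(\xi)\|^2\to\operatorname{aut}H$. Lemma 6 gives $E_PX_H(\xi)\to t_H$. Hence, for fixed $k$,
$$\|L^{\le k}\|^2\to\sum_{e(H)\le k}\frac{t_H^2}{\operatorname{aut}H}\le\prod_{H\text{ connected}}\ \sum_{m\ge0}\frac{\mu_H^{2m}}{m!}=e^{\sigma^2}.\tag{5}$$

The next lemma is a moment count in the style of Füredi and Komlós. Taking $\theta=0$, it also applies to $\xi$ under $Q$.

**Lemma 7.** Fix $k$ and let $2\le D=d^{o(1)}$.

**(a)** If $\sum_{\mathcal H_D}w_H^2=1$, the $k$th moment of $\sum w_HZ_H(\zeta)$ under $P$ tends to that of $\mathcal N(0,1)$.

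**(b)** If $F$ is a disjoint union of $c\geq1$ paths with at most $D$ edges in total, then $|E_PX_F(\zeta)^k|\le D^{C_kc}$.

*Proof.* Condition on $x$ and expand a product of $k$ counts, with graphs $H_1,\dots,H_k$. A tuple of embeddings defines a *pattern*: the partition of the disjoint union of the vertex sets into blocks with equal images.

A pattern contributes only if every image edge $e$ has multiplicity $j_e\ge2$. Then every block $b$ has $|b|\ge2$. Let $\Delta=\sum_b(|b|-2)$.

Degrees in each $H_i$ are at most two, so $\sum_{e\ni b}(j_e-2)\le2(|b|-2)$. Summing over blocks gives $\sum_e(j_e-2)\le\Delta$. The pattern therefore contributes at most $2n^{-\Delta/2}s^{-\Delta}=2d^{-\Delta/2}$.

We claim that there are at most $D^{C_k(\Delta+c')}$ contributing patterns with a given $\Delta$, where $c'$ is the total number of components. Mark the at most $3\Delta$ vertices in blocks of size at least three, their neighbors, and two adjacent vertices in each component. List the blocks of the marked vertices. Each block has at most $(2D+1)^k$ possibilities, so it suffices to show that the list determines the pattern.

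Suppose $u,u',u''$ are consecutive vertices, the blocks of $u,u'$ are known, and $u''$ lies in no listed block. Then the blocks of $u'$ and $u''$ have size two. Both edges at $u'$ must be repeated at its partner $w'$. So one neighbor of $w'$ lies in the block of $u$, and the other is the partner of $u''$. Walking along each component proves the claim.

Summing over $\Delta$ proves (b). In (a), $\sum|w_H|\le\sqrt{2D}$, so patterns with $\Delta\ge1$ contribute at most $d^{-1/2+o(1)}$. If $\Delta=0$, connectedness forces the graphs to be matched in pairs by isomorphisms, with $\operatorname{aut}H$ choices per pair. This gives $(k-1)!!+o(1)$ for even $k$, and $0$ for odd $k$. ∎

**Proof of Theorem 2(a,b).** For connected $H$, Lemma 6 gives $Z_H(\xi)=\mu_H+Z_H(\zeta)+o_P(1)$. Lemma 7(a) and the Cramér–Wold device give the stated limits for $Z_H(\xi)$.

It remains to replace $\alpha$ by $\hat\alpha$. Put $\bar\xi=(\hat\alpha-\alpha)/s=X_{K_2}(\xi)/(n-1)$. Deleting $j\ge1$ edges from $H\in\mathcal H_D$ isolates $i\le j$ vertices, unless a whole path is deleted. In that case $i=j+1$ and $j\ge2$. So always $i/2-j\le-j/4$, and expanding the product gives
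$$|X_H(\xi-\bar\xi)-X_H(\xi)|\le\sum_{j\ge1}\big(2n^{-1/4}|X_{K_2}(\xi)|\big)^j\sum_{F\subset E(H):\ |H\setminus F|=j}|X_F(\xi)|.\tag{6}$$
For fixed $H$, this tends to $0$ in probability under both laws, by Lemma 6. Also $\hat\alpha(1-\hat\alpha)/s^2\to1$ in probability. This proves the limits in (a); the optimality statement then follows from Theorem 1.

In (b), the statistic is asymptotically normal with variance $v_M$. Its limiting mean is $0$ under $Q$ and $\sum_{m=2}^M\operatorname{tr}T^{2m}/(4m)\ge v_M$ under $P$. ∎

## 5. Proof of Theorem 1(b)

Assume $\rho<1$. Truncating a second moment by the overlap is an idea from [CKPZ, MSS]. We use a smooth truncation at scale $\sqrt n$, which also works at the threshold.

Define the part of the likelihood near the true labels by
$$N(x,A)=\int L_{x'}\,1\{S(x,x')>c_0n\}\,dx',\qquad I=1\{N\le1\}.$$
By (3) and Lemma 5,
$$0\le N\le L,\qquad E_P(L-N)\le C.\tag{7}$$

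Let $\partial_ef=s(f|_{A_e=1}-f|_{A_e=0})$, the coefficient of $\xi_e$ in $f$, and let $\nabla f=(\partial_ef)_e$. Then
$$E_P(\zeta_ef\mid x)=c_eE_P(\partial_ef\mid x).\tag{8}$$

Let $\ell=\log\int_{\mathcal A}L_{x'}dx'$ for a set $\mathcal A$ of positive measure. Let $m$ be the mean of $\theta(x')$ under the probability measure proportional to $1_{\mathcal A}L_{x'}dx'$. For smooth $\chi$ with compactly supported derivative,
$$\nabla\chi(\ell/\sqrt n)=n^{-1/2}\chi'(\ell/\sqrt n)\,m+O_\chi(d^{-1/2})\tag{9}$$
in Euclidean norm, uniformly in $A$ and $\mathcal A$.

To see this, let $m_e^-$ be the mean of $\theta_e(x')$ when the factor for $e$ is omitted from $L_{x'}$. Then $\ell$ depends on $A_e$ only through the term $\log(1+m_e^-\xi_e)$. Both $\partial_e\ell$ and $m_e$ equal $m_e^-+O((nd)^{-1/2})$. The mean value theorem gives an error $O_\chi(n^{-1}d^{-1/2})$ in each coordinate of (9).

### Step 1. Anti-concentration

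We claim that for $\delta>0$, with $C$ independent of $\delta$,
$$\limsup_nP(|\log N|\le\delta\sqrt n)\le C\delta.\tag{10}$$
Choose a nondecreasing $\chi$ with values in $[0,1]$ and $\chi'\ge1/(4\delta)$ on $[-\delta,\delta]$. Given $x$, apply (8) and (9) with $\mathcal A=\{x':S>c_0n\}$. If this set is null, then $N=0$ and $x$ contributes nothing. Since $\theta(x)\cdot m\ge c_0n$,
$$C\sqrt n\ \ge\ E_P\big[(\theta\cdot\zeta)\,\chi(\log N/\sqrt n)\big]\ \ge\ c_0\sqrt n\,E_P\chi'(\log N/\sqrt n)-o(\sqrt n).$$
This proves (10). By (7) and (10), $P(I\ne1\{L\le n\})\to0$, so $E_PI=p_n+o(1)$.

### Step 2. The indicator $I$ is asymptotically uncorrelated with every subgraph count

We claim that for each fixed $H$,
$$E_P[(I-p_n)X_H(\xi)]\to0.\tag{11}$$
Let $\chi$ decrease from $1$ on $(-\infty,\delta/2]$ to $0$ on $[\delta,\infty)$. Put $\varphi_0=\chi(\log L/\sqrt n)$, a function of $A$ alone. By (7) and (10), $P(\varphi_0\ne I)\le C\delta+o(1)$. Since $X_H(\xi)$ is bounded in $L^2(P)$, it suffices to prove (11) with $\bar\varphi_0=\varphi_0-E_P\varphi_0$ in place of $I-p_n$.

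Write $X=X_H(\xi)$ and $k=e(H)\ge1$. Multilinearity gives
$$\zeta\cdot\nabla X=\sum_F(k-|F|)X_{H,F},\qquad\theta\cdot\nabla X=\sum_F|F|\,X_{H,F}.$$
The second expression is bounded in $L^2(P)$ by Lemma 6. Expanding $X$ in the orthogonal products of $\zeta$, given $x$, also shows that $E_P|\nabla X|^2\le Ck\,E_PX^2=O(1)$.

Apply (8), and then (9) with $m=E_P(\theta\mid A)$. Since $L$ and $\nabla X$ are functions of $A$, we may replace $m$ by $\theta$ inside the expectation. Thus
$$E_P[\bar\varphi_0\ \zeta\cdot\nabla X]=n^{-1/2}E_P\big[\chi'(\log L/\sqrt n)\ \theta\cdot\nabla X\big]+o(1)=o(1).$$
Put $b_H=E_P[\bar\varphi_0X_H(\zeta)]$. By Lemma 6, the last display says
$$\sum_F(k-|F|)\,t_F\,b_{H\setminus F}\to0,$$
where $F$ runs over unions of components. The term $F=\emptyset$ is $kb_H$, and $b_\emptyset=0$. Induction on $k$ gives $b_H\to0$. Lemma 6 now gives (11).

### Step 3. A truncated likelihood with bounded gradient

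Now let $\chi$ decrease from $1$ on $[-\infty,-\delta]$ to $0$ on $[-\delta/2,\infty)$. Put
$$\varphi=\chi(\log N/\sqrt n)\le I,\qquad\tilde L=\int L_x\varphi\,dx,\qquad L^*=\int L_xI\,dx.$$
Then $0\le\tilde L\le L^*\le L$. By (7), $\|L^*\|^2\le E_P[IL]\le C$. By (10),
$$E_Q[(L-\tilde L)1\{L\le n\}]\le P(-\delta\sqrt n\le\log N\le\log n)\le C\delta+o(1),\tag{12}$$
while $Q(L>n)\le1/n$.

We claim that $E_Q|\nabla\tilde L|^2\le C_\delta$. Let $A^e$ be $A$ with $e$ flipped. The product rule is
$$\partial_e(L_x\varphi)=L_x\varphi\,\frac{\theta_e}{1+\theta_e\xi_e}+L_x(A^e)\,\partial_e\varphi .$$
One flip changes $\log N$ by $O(d^{-1/2})$, so $\partial_e\varphi=0$ when $I=0$. The second term is therefore at most $C_\delta n^{-1}L_xI$ in absolute value. After integration over $x$, it gives a vector of length at most $C_\delta L^*$.

The first term, integrated over $x$, gives a vector of squared length
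$$\iint L_xL_{x'}\,\varphi(x,A)\varphi(x',A)\,S^A\,dx\,dx',\qquad S^A=\sum_e\frac{a_e}{(1+\theta_e(x)\xi_e)(1+\theta_e(x')\xi_e)} .$$
We split its $Q$-expectation into two parts.

- Pairs with $S>c_0n$ contribute at most $CnE_P[\varphi N]\le Cne^{-\delta\sqrt n/2}$.
- For the other pairs, use the product measure proportional to $L_xL_{x'}dQ$. Under it, $S^A$ has mean $\sum a_e/(1+a_e)=S+O(1)$ and variance $O(\sum a_e^2)=O(1)$. These pairs contribute at most $E[e^S(|S|+C)1\{S\le c_0n\}]$, which is bounded by Lemma 5.

This proves the claim. By Parseval's identity, $\|\tilde L-\tilde L^{\le k}\|\le C_\delta k^{-1/2}$.

### Step 4. Identification of the limit

The function $\tilde L^{\le k}$ is invariant under vertex permutations and bounded in $L^2(Q)$. So it is a combination of finitely many $X_H(\xi)$ with bounded coefficients. By (11),
$$\|\tilde L\|^2\le\langle L^*,\tilde L\rangle\le E_P[I\tilde L^{\le k}]+C_\delta k^{-1/2}=p_n\langle L^{\le k},\tilde L\rangle+C_\delta k^{-1/2}+o(1).$$
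Use (5) and Cauchy–Schwarz, and let $k\to\infty$ after $n\to\infty$. This gives
$$\|\tilde L\|^2\le p_n^2e^{\sigma^2}+o(1).$$

Fix $M$ and a real polynomial $r$. Put $R=r\big(\sum_{\mathcal H_M}\mu_HZ_H(\xi)\big)$. By Lemma 7(a), $R$ is bounded in $L^2(Q)$. So it too is a bounded combination of finitely many $X_H(\xi)$, and it is bounded in $L^2(P)$. By (10) and (11),
$$\langle\tilde L,R\rangle=E_P[\varphi R]=p_nE_PR+O_{M,r}(\sqrt\delta)+o(1).$$
Let $G\sim\mathcal N(0,\sigma_M^2)$ and $\mathcal E=e^{G-\sigma_M^2/2}$. Section 4 gives $E_PR\to E[\mathcal E\,r(G)]$ and $E_QR^2\to E\,r(G)^2$. Therefore
$$\limsup_n\|\tilde L-p_nR\|^2\le e^{\sigma^2}-e^{\sigma_M^2}+E(\mathcal E-r(G))^2+C_{M,r}\sqrt\delta .$$
Take $M$ large, then $r$ with $r(G)$ close to $\mathcal E$ in $L^2$, then $\delta$ small. Together with (12) and Section 4, this proves (2).

Along any subsequence with $p_n\to p$, the $Q$-law of $L$ thus converges to that of $pe^{\sigma G_0-\sigma^2/2}$, with $G_0$ standard normal. By the Neyman–Pearson lemma, the smallest type II error is the integral over $[0,1-\varepsilon]$ of the $Q$-quantile function of $L$. That function is at most $1/\varepsilon$ there. Bounded convergence gives the limit $p\,\Phi(z_\varepsilon-\sigma)$. ∎

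## 6. Relative entropy

For bounded random vectors $u_t=u+tw$, differentiating the density and integrating by parts gives
$$\frac{d}{dt}\mathcal D(u_t)=E\big[w\cdot E(u_t\mid u_t+G)\big].$$
This is a form of the I-MMSE identity of Guo, Shamai and Verdú. It implies
$$|\mathcal D(u)-\mathcal D(u')|\le\|u-u'\|_{L^2}\big(\|u\|_{L^2}+\|u'\|_{L^2}\big).\tag{13}$$
It also gives $J(f)=\frac12\int_0^1(m(1)-m(t))\,dt$, where $m(t)=E|E(f\mid\sqrt tf+G)|^2$. This function is continuous and nondecreasing, with $m(0)=0<m(1)$ when $f\neq0$. Hence $J(f)>0$.

Define, allowing $f=0$,
$$\mathcal F(W)=\sup_f\{V_W(f)/4-J(f)\}\ge0.$$
Then $\mathcal F(W)>0$ if and only if $\Lambda>1$.

**Lemma 8.** $\mathcal D(\theta)/n\to\mathcal F(W)$.

*Proof.* Averaging $W$ over dyadic squares gives centered step kernels converging to $W$ in $L^2$. Also
$$|V_W(f)-V_{W'}(f)|\le\|W-W'\|_2(\|W\|_2+\|W'\|_2).$$
By this and (13), it suffices to treat $\theta_{ij}=n^{-1/2}y(x_i)^\top\Gamma y(x_j)$, with $y$ bounded and centered and $\Gamma$ a symmetric matrix.

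For matrices $h,q\succeq0$, put
$$\psi(h)=\mathcal D(h^{1/2}y),\qquad\psi^*(q)=\sup_{h\succeq0}\{\tfrac12\operatorname{tr}(hq)-\psi(h)\},\qquad\mathsf H(q)=\operatorname{tr}(\Gamma q\Gamma q).$$
Let $q(h)=E[\hat y\hat y^\top]$, where $\hat y=E(y\mid h^{1/2}y+G)$. Chen, Mourrat and Xia [CMX, Theorem 1.1 and Section 2] prove that $\psi$ is convex and $C^1$ with gradient $q(h)/2$, and that
$$\mathcal D(\theta)/n\to\sup_{q\succeq0}\{\mathsf H(q)/4-\psi^*(q)\}.\tag{14}$$
This is their theorem for order two, $t=1/4$ and i.i.d. bounded rows. Their observations of $(i,j)$ and $(j,i)$ combine into one sufficient statistic, and the diagonal is negligible by (13).

For $f=h^{1/2}y$ we have $V_W(f)=\mathsf H(q(h))$ and, by convexity, $J(f)=\psi^*(q(h))$.

It is enough to use points $q(h)$ in (14). Indeed, suppose $\psi^*(q)<\infty$ and $\eta>0$. The function $\frac12\operatorname{tr}(h(q-\eta\,\mathrm{Id}))-\psi(h)$ tends to $-\infty$ at infinity, so it has a maximizer $h\succeq0$. The first-order conditions are
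$$q\preceq q(h)+\eta\,\mathrm{Id},\qquad\operatorname{tr}(hq(h))=\operatorname{tr}(h(q-\eta\,\mathrm{Id})).$$
The second gives $\psi^*(q(h))\le\psi^*(q)$. The first gives $\mathsf H(q)\le\mathsf H(q(h))+O(\eta)$, because $\mathsf H$ is increasing on the positive semidefinite cone and $q(h)$ is bounded.

So the limit is the supremum of $V_W(f)/4-J(f)$ over $f=h^{1/2}y$. Any other $f$ can be appended to $y$, with a zero block added to $\Gamma$, without changing $\theta$. The limit is therefore $\mathcal F(W)$. ∎

The next step is the channel universality argument of [DAM, RMV].

**Lemma 9.** For $t\ge0$, let $K_n(t)$ be the relative entropy of $(A,\sqrt t\,\theta+G)$ under $P$ with respect to $(A,G)$ under $Q$. Then $K_n(t)/n\to\mathcal F(\sqrt{1+t}\,W)$. Moreover, $n^{-1}\log L\to\mathcal F(W)$ in $P$-probability.

*Proof.* Replace the observations $A_e$ one at a time by $\theta_e+G'_e$, with fresh standard Gaussian noise. By the chain rule, each replacement changes only the conditional relative entropy of observation $e$ given all the others.

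Let $\ell$ be the conditional density of that observation relative to its null law. Let $m$ be the conditional mean of $\theta_e$. With expectations under the null law, the conditional relative entropy is $\frac12E(\ell-1)^2+O(E|\ell-1|^3)$.

- For the Bernoulli observation, $\ell=1+m\xi_e$. This gives $m^2/2+O(n^{-3/2}/s)$.
- For the Gaussian observation, $E(\ell-1)^2=Ee^{\vartheta\vartheta'}-1$, where $\vartheta,\vartheta'$ are conditionally independent copies of $\theta_e$. This gives $m^2/2+O(n^{-3/2})$.

The total change is $O(n/\sqrt d)$. By sufficiency, the two Gaussian observations together have relative entropy $\mathcal D(\sqrt{1+t}\,\theta)$. Lemma 8 gives the first claim.

For the second, generate each $A_e$ by comparing $\alpha+s\theta_e$ with an independent uniform variable. One edge flip changes $\log L$ by $O(d^{-1/2})$. Resampling one of these uniform variables flips its edge with probability $O(s^2)$. Resampling $x_i$ flips a number of edges with second moment $O(d)$. The Efron–Stein inequality gives $\operatorname{Var}_P\log L=O(n^2s^2/d+n)=O(n)$. Finally, $E_P\log L=K_n(0)$. ∎

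## 7. Completion of Theorems 1 and 2

**Theorem 2(c).** The size bound is Markov's inequality, as in universal inference [WRB].

Let $\Lambda>1$, so that $\mathcal F=\mathcal F(W)>0$. Let $W'$ be a centered step kernel with $k$ equal blocks and $\|W-W'\|_2\le\eta$. Let $P'$ be the model (1) for $(W',0)$. Data processing gives $\mathrm{KL}(P\|P')\le n(\eta^2+o(1))$. Since $E_P(\log P/P')_+\le\mathrm{KL}(P\|P')+1$, Markov's inequality and Lemma 9 yield
$$\liminf_nP\big(\log(P'/Q)\ge n\mathcal F/3\big)\ge1-2\eta^2/\mathcal F.$$

For integers $a,b\ge0$,
$$\int_0^1u^a(1-u)^b\,du\ge\frac{\max_uu^a(1-u)^b}{a+b+1}.$$
Applying this to each pair of blocks gives $\bar P\ge2^{-k}n^{-2k^2}P'$. Also $\log\max_a(Q_a/Q)\le\binom n2\bar\xi^2=O_P(1)$. So the lower limit of the power is at least $1-2\eta^2/\mathcal F$. Let $\eta\to0$. ∎

**Theorem 1(a)** follows from Theorem 2(b,c). ∎

**Theorem 1(c).** Let $\Lambda<1$. Then $\rho<1$ by Proposition 4, which is proved independently in Section 9. Choose $t>0$ with $(1+t)\Lambda<1$. Lemma 9 gives $K_n(t)=o(n)$.

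Draw $(x,A)$ from $P$, and then draw $x'$ from the posterior given $A$. Call this joint law $P^*$. A law with mean $m$ has relative entropy at least $|m|^2/2$ from the standard Gaussian. So the chain rule gives
$$K_n(t)\ge\tfrac t2E_P|E_P(\theta\mid A)|^2=\tfrac t2E^*S.$$
Hence $E^*S=o(n)$.

Because $W$ may be indefinite, we must also control the negative part of $S$. The density of $P^*$ with respect to $dx\,dx'\,dQ$ is $L_xL_{x'}/L$. By (3), for $u>0$,
$$P^*(S\le-u)\le P(L\le e^{-u/2})+e^{u/2}\iint e^S1\{S\le-u\}\,dx\,dx'\le2e^{-u/2}.$$
Thus $E^*S_+\le E^*S+4=o(n)$, and
$$E_P[N/L]=P^*(S>c_0n)\to0.$$
On $\{N>1\}$ we have $N/L\ge1/(1+L-N)$, and $L-N$ is tight by (7). Hence $P(N>1)\to0$, that is, $p_n\to1$. The remaining assertions follow from (2) and Le Cam's first and third lemmas. ∎

**Theorem 1(d).** Since $E_QL=1$, the variables $\sqrt L$ are uniformly integrable. So (2) gives
$$E_Q\sqrt L=\sqrt{p_n}\,e^{-\sigma^2/8}+o(1).$$
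Let $h_n(t)$ be the value of $E_Q\sqrt L$ for the model $(tW,g)$. It is continuous in $t$, and so is $\sigma$ near $t=1$. By parts (a) and (c) and a diagonal argument, there are $t_n^\pm\to1$ with $h_n(t_n^-)\to e^{-\sigma^2/8}$ and $h_n(t_n^+)\to0$. The intermediate value theorem gives $t_n\to1$ with $h_n(t_n)\to\sqrt p\,e^{-\sigma^2/8}$. For this sequence, $p_n\to p$. ∎

## 8. Proof of Theorem 3

**(a)** We bound the low-degree likelihood ratio, as in [KWB]. The squared norm of the degree-$j$ part of $L$ is $E\,e_j$, where $e_j$ is the coefficient of $z^j$ in $\prod_e(1+za_e)$.

For complex $z$ and real $a$, $|1+za|^2\le\exp(2a\operatorname{Re}z+|z|^2a^2)$. So (3) and Cauchy's estimate give
$$|e_j|\le Cr^{-j}e^{r|S|}\qquad(0<r\le2).$$
On $\{|S|\le c_0n\}$ use a radius $r_1\in(1,\gamma)$. On the complement, use a radius $r_0<1$ so small that $r_0|S|\le c_0n/2$ always holds. Lemma 5 gives
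$$E|e_j|\le Cr_1^{-j}+Cr_0^{-j}e^{-c_0n/2}.$$
Use this for $j>k$ and (5) for $j\le k$, and let $k\to\infty$. For $D=o(n)$ we obtain $\|L^{\le D}\|^2\le e^{\sigma^2}+o(1)$. Since $E_Pf-E_Qf=\langle L^{\le D}-1,\,f-E_Qf\rangle$, Cauchy–Schwarz proves (a).

**(b)** After rescaling, the statistic is $R=\sum w_HZ_H(\xi-\bar\xi)$ with $\sum w_H^2=1$. It is a polynomial in $A$ of degree at most $D$.

We bound (6) in $L^4(Q)$. Bernstein's inequality gives $\|X_{K_2}(\xi)\|_{L^{8j}}\le Cj\le CD$. For each $j$ there are at most $D^j$ sets $F$, each with at most $j+1$ components. Lemma 7(b) and Hölder's inequality give
$$\Big\|R-\sum w_HZ_H(\xi)\Big\|_{L^4(Q)}\le\sqrt{2D}\sum_{j\ge1}(D^Cn^{-1/4})^j\to0.$$
By Lemma 7(a), $R$ is asymptotically standard normal under $Q$, with bounded fourth moment. Hence
$$E_PR^2=\langle L^{\le2D},R^2\rangle=O(1).$$
A size tending to zero forces the thresholds to diverge. The power then tends to zero. ∎

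## 9. Proof of Proposition 4

Let $y\in\mathbb R^r$ be bounded and centered with identity covariance. Let $y'$ be an independent copy and $\kappa=E(y\cdot y')^3$. For scalar $h\geq0$ put $\psi(h)=\mathcal D(\sqrt h\,y)$, so that $J(\sqrt h\,y)=h\psi'(h)-\psi(h)$.

The density $\ell$ of $\sqrt h\,y+G$ relative to $G$ satisfies
$$E(\ell-1)^2=Ee^{hy\cdot y'}-1,\qquad\ell(G)-1=\tfrac h2(|G|^2-r)+O_{L^4}(h^{3/2}).$$
Expanding $\ell\log\ell$ to third order gives
$$\psi(h)=rh^2/4+(\kappa-2r)h^3/12+o(h^3).\tag{15}$$

*The bound $\Lambda\ge\rho^2$.* Let $y$ be a unit eigenfunction of $T$ with eigenvalue $\lambda\ne0$, and take $f=\sqrt h\,y$. Projecting $W(X,X')$ on $YY'$ gives $V_W(f)\ge\lambda^2h^2/(1+h)^2$. By (15) and convexity, $J(f)\sim h^2/4$ as $h\to0$. Thus $\Lambda\ge\lambda^2$.

*The bound $\Lambda\le\|W\|_\infty^2$.* By scaling and approximation, it suffices to show $\mathcal F(W)=0$ for step kernels with $\|W\|_\infty\le1$. Take $W_n=W$ and $g_n=0$. Let $\hat\nu$ be the empirical law of the block pairs of $(x_i,x_i')$, and $\nu$ their true law. Centering and Pinsker's inequality give
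$$S\le\tfrac n2\|\hat\nu-\nu\|_1^2+1\le n\,\mathrm{KL}(\hat\nu\|\nu)+1.$$
There are polynomially many values of $\hat\nu$, each with probability at most $e^{-n\mathrm{KL}(\hat\nu\|\nu)}$. By Jensen's inequality, $\mathcal D(\theta)\le\log Ee^S=O(\log n)$. Apply Lemma 8.

*(a) and (b).* Let $W=\lambda\,y\cdot y'$, $f=\sqrt h\,y$ and $m=2\psi'(h)$. Then $V_W(f)\ge\lambda^2m^2/r$, with equality if $r=1$, and $4J(f)=2hm-4\psi(h)$. Since $(hm-4\psi)^2\ge0$,
$$\Lambda\ge\frac{\lambda^2m^2}{r(2hm-4\psi(h))}\ge\lambda^2\,\frac{4\psi(h)}{rh^2}.$$
With (15), this proves (b). The third-moment criterion is known in the physics literature [LKZ].

For $r=1$, let $c=\sup_h4\psi(h)/h^2$. By convexity, $J(f)=\sup_{u\ge0}\{um/2-\psi(u)\}\ge m^2/(4c)$. The proof of Lemma 8, applied to all multiples of $W$, shows that the functions $f=\sqrt h\,y$ suffice to compute $\Lambda$. So $\Lambda\le\lambda^2c$, proving (a).

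*(c).* Here $y=\sqrt{K(a+1)}\,(\pi-\bar\pi)\in\mathbf 1^\perp$ and $r=K-1$. For uniform pure memberships, $\kappa=(K-1)(K-2)$. The second and third central moments of the Dirichlet law are those of the pure law multiplied by $1/(a+1)$ and $2/((a+1)(a+2))$ respectively. Hence
$$\kappa=\frac{4(a+1)(K-1)(K-2)}{(a+2)^2}.$$
The inequality $\kappa>2(K-1)$ is the stated condition. ∎
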